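\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\one}{{\bf 1}}
\newcommand{\Abs}[1]{{\left|{#1}\right|}}
\newcommand{\Norm}[1]{{\left\|{#1}\right\|}}
\newcommand{\Set}[1]{{\left\{{#1}\right\}}}
\newcommand{\inner}[2]{{\langle #1, #2 \rangle}}
\newcommand{\supp}{{\rm supp\,}}
\newcommand{\ft}[1]{\widehat{#1}}
\newcommand{\Qed}{\hfill$\blacksquare$\par\medskip}

\newcounter{mysec}
\newcommand{\mysection}[1]{\par\vskip 0.25in\refstepcounter{mysec}%
  \centerline{\large\bf \S\themysec.\ #1}\par\nopagebreak\medskip}
\renewcommand{\refname}{}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{dfn}{Definition}

\begin{document}

\begin{center}
{\Large\bf Tilings, Parseval's identity and the spectra of the cube}\\[2ex]
{\small Claude. Autonomous unpublished manuscript}
\end{center}

\begin{abstract}
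Let $\Omega, D\subseteq\RR^d$ be bounded open sets of measure $1$ such that
the Fourier Transform of the indicator function of each has no zero on the
difference set of the other. Kolountzakis \cite{K00} proved that the
exponentials with frequencies in a set $\Lambda$ form an orthonormal basis of
$L^2(\Omega)$ exactly when the translates $D+\lambda$, $\lambda\in\Lambda$,
tile $\RR^d$. For the unit cube this is the theorem of Lagarias, Reeds and
Wang \cite{LRW} and of Iosevich and Pedersen \cite{IP}.
We give a short, self-contained proof.
For a test function $g$ in $\Omega$ we write down one integrable function
whose integral over each tile $D+\lambda$ is $\Abs{\ft g(\lambda)}^2$.
Adding over the tiles gives Parseval's identity, and this implies both
orthogonality and completeness.
No distributions, density estimates or geometry of cube tilings are needed.
\end{abstract}

\mysection{Introduction}

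\noindent{\bf Notation.}\\
We put $e_\lambda(x)=\exp 2\pi i\inner{\lambda}{x}$ and
$E_\Lambda=\Set{e_\lambda:\ \lambda\in\Lambda}$, where
$\Lambda\subseteq\RR^d$ is countable. (Nothing is lost by this, since spectra
and tiling sets are always countable.) Our conventions are
$$
\ft f(\xi)=\int_{\RR^d}f(x)e^{-2\pi i\inner{\xi}{x}}\,dx,
\qquad \widetilde f(x)=\overline{f(-x)}.
$$
The measure of a set $A$ is $\Abs A$, its indicator function is $\one_A$, and
$A-A=\Set{a-b:\ a,b\in A}$.
Functions on $\Omega$ are extended by $0$ to $\RR^d$. When $\Abs\Omega<\infty$
the inner product of $L^2(\Omega)$ therefore satisfies
$$
\inner{g}{e_\lambda}_\Omega=\ft g(\lambda),\qquad
\inner{e_\mu}{e_\lambda}_\Omega=\ft{\one_\Omega}(\lambda-\mu).
$$
For open $\Omega$, the smooth functions with compact support in $\Omega$ form
the dense subspace $C_c^\infty(\Omega)$ of $L^2(\Omega)$.

\begin{dfn} {\rm (Spectra and tilings)}\\
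Let $\Abs\Omega=1$. The set $\Lambda$ is a \underline{spectrum} of $\Omega$ if
$E_\Lambda$ is an orthonormal basis of $L^2(\Omega)$.
For a measurable set $D$, we call $D+\Lambda$ a \underline{tiling} if almost
every point of $\RR^d$ lies in exactly one of the sets $D+\lambda$,
$\lambda\in\Lambda$.
\end{dfn}

\begin{dfn} {\rm (Packing regions and tight pairs, as in \cite{LRW,K00})}\\
An open set $D$ is an \underline{orthogonal packing region} for $\Omega$ if
$\ft{\one_\Omega}$ has no zero in $D-D$. It is \underline{tight} if also
$\Abs D=1$.
Bounded open sets $\Omega$, $D$ form a \underline{tight spectral pair} if
$$
\Abs\Omega=\Abs D=1,\qquad
\ft{\one_\Omega}\neq0\ \mbox{ on }D-D,\qquad
\ft{\one_D}\neq0\ \mbox{ on }\Omega-\Omega.
$$
\end{dfn}

These notions grew out of the conjecture of Fuglede \cite{F74} that a set has
a spectrum precisely when it tiles by translations. The conjecture holds for
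convex bodies \cite{LM}. In general both implications fail \cite{T04,KM},
according to a recent preprint already in the plane \cite{Z26}.

For the unit cube the link between the two properties is as close as possible:
its spectra and its tiling sets are the same sets.
Jorgensen and Pedersen \cite{JP} conjectured this and verified it for $d\le3$.
The proofs for all $d$ in \cite{LRW,IP} rest on Keller's theorem
\cite{Keller} about cube tilings.
Kolountzakis \cite[Theorem 9]{K00} then proved, for every tight spectral pair
$(\Omega,D)$, that the spectra of $\Omega$ are the tiling sets of $D$.
This is the result we prove again here, as Theorem \ref{th:main}.
Expositions of the case of the cube are in \cite{K04,K24}. Related
characterizations were studied by Li \cite{Li1,Li2}, whose texts we have not
been able to compare with ours.

The harder implication goes from a tiling to a spectrum. In \cite{K00} it
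takes the following steps, where
$\delta_\Lambda=\sum_{\lambda\in\Lambda}\delta_\lambda$.
\begin{enumerate}
\item Division by $\ft{\one_D}$ locates the support of the tempered
distribution $\ft{\delta_\Lambda}$ away from the origin.
\item A separate result, based on the density of $\Lambda$, identifies
$\ft{\delta_\Lambda}$ near the origin.
\item The function $|\ft{\one_\Omega}|^2$ is approximated in $L^1$ by functions
with smooth Fourier Transforms of smaller support. These are shown to tile
with $\Lambda$.
\item A local $L^1$ estimate carries the tiling property to the limit.
\item The tiling by $|\ft{\one_\Omega}|^2$ is converted into the basis property.
\end{enumerate}
The same route is followed in the recent paper \cite[\S2]{CFKL} to reach a
version of Keller's theorem.

We keep only the division, an idea which comes from \cite{KL} and
\cite[Theorem 3]{K00}, and we change the function that is divided.
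We divide $g*\widetilde g$, with $g\in C_c^\infty(\Omega)$, and we do not stay
away from the origin. The value at the origin is then exactly the right side of
Parseval's identity for $g$ (Theorem \ref{th:parseval}), and steps 2--5 are not
needed. To finish we use the standard fact that unit vectors satisfying
Parseval's identity form an orthonormal basis; its proof is included.
That tight frames of exponentials are related to the behavior of
$\ft{\delta_\Lambda}$ on $\Omega-\Omega$ is known; see for instance
\cite[\S4]{GL}, where this is used in the opposite direction.

The whole proof consists of the three short arguments for Theorems
\ref{th:easy}, \ref{th:parseval} and \ref{th:main}. It uses only the theorems
of Fubini and Plancherel, Fourier inversion for test functions, and Bessel's
inequality with its case of equality. The rest of the paper contains
consequences and an extension.

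\mysection{From a spectrum to a tiling}

This direction goes back to \cite{LRW} and we claim no new idea for it.
The device of integrating Parseval's identity over one tile appears at the end
of \cite{IP} and, in a general form, in \cite[Theorem 2]{K00}.

\begin{theorem}\label{th:easy}
Let $\Abs\Omega=1$ and let $D$ be a tight orthogonal packing region for
$\Omega$. If $\Lambda$ is a spectrum of $\Omega$ then $D+\Lambda$ is a tiling.
\end{theorem}
{\bf Proof.}
For distinct $\lambda,\mu\in\Lambda$ we have
$\ft{\one_\Omega}(\lambda-\mu)=0$, so $\lambda-\mu\notin D-D$.
Thus the sets $D+\lambda$ are disjoint. Call their union $U$.

Fix $t\in\RR^d$ and put $f(\xi)=|\ft{\one_\Omega}(\xi-t)|^2$.
Parseval's identity for $e_{t-s}$ reads
$\sum_{\lambda\in\Lambda} f(\lambda+s)=1$.
Integrating over $s\in D$, and then using Plancherel's theorem, we get
$$
\int_U f=\Abs D=\Abs\Omega=\int_{\RR^d}f .
$$
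So $f=0$ a.e.\ outside $U$. As $f$ is continuous and $f(t)=1$, almost all
points of a neighborhood of $t$ belong to $U$. Since $t$ is arbitrary,
$\RR^d\setminus U$ has measure $0$.
\Qed

\mysection{A Parseval identity for tilings}

\begin{theorem}\label{th:parseval}
Let $D$ be a bounded measurable set and let $D+\Lambda$ be a tiling.
If $\Omega$ is open and $\ft{\one_D}$ has no zero in $\Omega-\Omega$ then
\begin{equation}\label{parseval}
\sum_{\lambda\in\Lambda}\Abs{\ft g(\lambda)}^2=\frac{\Norm g_2^2}{\Abs D}
\qquad\mbox{for all } g\in C_c^\infty(\Omega).
\end{equation}
\end{theorem}
{\bf Proof.}
The function $g*\widetilde g$ belongs to $C_c^\infty(\Omega-\Omega)$, and
$\ft{\one_D}$ is smooth because $D$ is bounded. Hence
$$
g*\widetilde g=\phi\cdot\ft{\one_D}
\quad\mbox{for some }\phi\in C_c^\infty(\Omega-\Omega).
$$
Take the Fourier Transform of both sides at $\lambda$. By Fubini's theorem,
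\begin{equation}\label{one-tile}
\Abs{\ft g(\lambda)}^2
=\int_{\RR^d}\phi(x)\int_D e^{-2\pi i\inner{\lambda+s}{x}}\,ds\,dx
=\int_{D+\lambda}\ft\phi .
\end{equation}
Since $\ft\phi$ is integrable and the sets $D+\lambda$ tile, summation over
$\lambda$ and Fourier inversion give
$$
\sum_{\lambda\in\Lambda}\Abs{\ft g(\lambda)}^2
=\int_{\RR^d}\ft\phi=\phi(0)
=\frac{(g*\widetilde g)(0)}{\ft{\one_D}(0)}
=\frac{\Norm g_2^2}{\Abs D}.
$$
\Qed

\mysection{Tight spectral pairs. The cube. Packing regions of tiles.}

\begin{theorem}\label{th:main}
For a tight spectral pair $(\Omega,D)$ and a set $\Lambda\subseteq\RR^d$ the
following are equivalent:
{\rm (i)} $\Lambda$ is a spectrum of $\Omega$;
{\rm (ii)} $D+\Lambda$ is a tiling.
\end{theorem}
{\bf Proof.}
Theorem \ref{th:easy} shows that (i) implies (ii).
Assume (ii), so that \eqref{parseval} holds with $\Abs D=1$.
Given distinct $\lambda,\mu\in\Lambda$, keep only these two terms of the sum
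and let $g\to e_\mu$ in $L^2(\Omega)$. The result is
$$
1+\Abs{\inner{e_\mu}{e_\lambda}_\Omega}^2\le 1,
$$
so $E_\Lambda$ is orthonormal. Now \eqref{parseval} is the case of equality in
Bessel's inequality. The closed span of $E_\Lambda$ therefore contains
$C_c^\infty(\Omega)$, and so it is all of $L^2(\Omega)$.
\Qed

For $Q=(-1/2,1/2)^d$ we have
$\ft{\one_Q}(\xi)=\prod_{j=1}^d\frac{\sin\pi\xi_j}{\pi\xi_j}$, which is positive
on $Q-Q=(-1,1)^d$. Theorem \ref{th:main} thus applies with $\Omega=D=Q$.

\begin{corollary}[\cite{LRW,IP}]
The spectra of the unit cube $Q$ are exactly the sets $\Lambda$ for which
$Q+\Lambda$ is a tiling.
\end{corollary}

\noindent{\bf Example.}
The abstract of \cite{K00} mentions only the condition $\ft{\one_\Omega}\ne0$
on $D-D$. Theorem 9 of that paper also assumes $\ft{\one_D}\neq0$ on
$\Omega-\Omega$, as we do, and this cannot be omitted.
Take $D=(0,1)$ and $\Omega=(0,1/3)\cup(1,5/3)$. With $z=e^{-2\pi i\xi/3}$,
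$$
2\pi i\xi\,\ft{\one_\Omega}(\xi)=p(z):=1-z+z^3-z^5,\qquad
p(z)+z^5\,\overline{p(z)}=-z(1-z)^2(1+z).
$$
As $p(-1)\ne0$, the zeros of $\ft{\one_\Omega}$ are the nonzero multiples of
$3$. So $D$ is a tight orthogonal packing region for $\Omega$, and $D+\ZZ$ is a
tiling, but $e_0$ and $e_1$ are not orthogonal on $\Omega$.

\medskip
Theorem \ref{th:parseval} also yields the bound that was conjectured in
\cite{LRW} and established in \cite[Theorem 7]{K00}.
(Boundedness is removed in \S\ref{sec:general}.)

\begin{corollary}\label{cor:size}
Every orthogonal packing region $D$ for a bounded translational tile $\Omega$
of measure $1$ has $\Abs D\le1$.
\end{corollary}
{\bf Proof.}
Let $\Omega+\Lambda$ be a tiling, $\mu\in\Lambda$, and let $V\subseteq D$ be
bounded and open. Theorem \ref{th:parseval}, for the tile $\Omega$ and the open
set $V$, gives $\Abs{\ft g(\mu)}^2\le\Norm g_2^2$ for $g\in C_c^\infty(V)$.
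Letting $g\to e_\mu$ in $L^2(V)$ we find $\Abs V^2\le\Abs V$.
Hence $\Abs V\le 1$ for all such $V$.
\Qed

\mysection{Keller's theorem for weak tilings}

Keller \cite{Keller} showed that the centers of two distinct cubes in a tiling
by translates of $Q$ differ, in some coordinate, by a nonzero integer.
This was extended to tight spectral pairs in \cite[Theorem 10]{K00} and, for
the cube, to tilings by measures in \cite[Theorem 1.2]{CFKL}.
Both extensions follow at once from \eqref{one-tile}.

\begin{theorem}
Let $(\Omega,D)$ be a tight spectral pair and let $\sigma$ be a nonnegative,
locally finite measure with $\one_D*(\delta_0+\sigma)=1$ a.e.
Then $\ft{\one_\Omega}$ vanishes on $\supp\sigma$.
\end{theorem}
{\bf Proof.}
Integrate \eqref{one-tile} in $\lambda$ against $\nu=\delta_0+\sigma$.
By Fubini's theorem,
$$
\int\Abs{\ft g}^2d\nu=\int\ft\phi\cdot(\one_D*\nu)=\phi(0)=\Norm g_2^2,
\qquad g\in C_c^\infty(\Omega).
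$$
Let $g\to\one_\Omega$ in $L^2(\Omega)$. Fatou's lemma gives
$1+\int|\ft{\one_\Omega}|^2d\sigma\le1$, so the open set where
$\ft{\one_\Omega}\neq0$ has $\sigma$-measure $0$.
\Qed

Keller's statement is the case $\Omega=D=Q$,
$\sigma=\delta_{\Lambda\setminus\Set0}$, after translating the tiling so that
one of the two cubes is centered at $0$.

\mysection{Sets which need not be bounded or open}\label{sec:general}

Nothing above depends on this section. We used the boundedness of $D$ only to
know that $\ft\phi\in L^1$. Without it, the same fact follows from a classical
result (see \cite[Ch.~1]{RS}).

\medskip
\noindent{\bf Theorem} (Wiener)
{\em If $f\in L^1(\RR^d)$ and $\ft f$ has no zero in the compact set $C$, then
there is $k\in L^1(\RR^d)$ with $\ft k\,\ft f=1$ on $C$.}

\medskip
As in \cite{LM}, put $\Delta(A)=\Set{x:\ \Abs{A\cap(A+x)}>0}$.
For open $A$ this is $A-A$.

\begin{theorem}
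Let $\Omega$ and $D$ be measurable sets of measure $1$ such that
$\ft{\one_\Omega}\ne0$ on $\Delta(D)$ and $\ft{\one_D}\neq0$ on
$\Delta(\Omega)$. Then statements {\rm (i)} and {\rm (ii)} of Theorem
\ref{th:main} are equivalent.
\end{theorem}
{\bf Proof.}
The proof of Theorem \ref{th:easy} is unchanged, except that the sets
$D+\lambda$ are now disjoint up to null sets.

For the converse, discard a null set so that all points of $\Omega$ are density
points. If $a,b\in\Omega$ then $\Omega-a$ and $\Omega-b$ both have density $1$
at $0$, so they meet in positive measure. Thus
$\Omega-\Omega\subseteq\Delta(\Omega)$.

Let $g\in L^2(\Omega)$ vanish outside a compact set $K\subseteq\Omega$.
Choose $k$ as in Wiener's theorem for $f=\one_D$ and $C=K-K$, and put
$\phi=(g*\widetilde g)\,\ft k$. Then $\phi$ is continuous with compact support,
$g*\widetilde g=\phi\cdot\ft{\one_D}$, and
$$
\ft\phi(\xi)=\int k(y)\Abs{\ft g(\xi+y)}^2\,dy
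$$
is integrable. The computation in the proof of Theorem \ref{th:parseval} now
gives \eqref{parseval} for $g$. Such functions $g$ are dense in $L^2(\Omega)$,
by inner regularity, and we finish as in Theorem \ref{th:main}.
\Qed

This choice of $\phi$ proves Theorem \ref{th:parseval} for every tile of finite
measure, so Corollary \ref{cor:size} holds for unbounded tiles too.

\mysection{Bibliography}
\vspace{-1cm}

\end{document}
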